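\documentclass{amsart}
\usepackage{amssymb,amsfonts}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\uk}{\underline\kappa}
\newcommand{\ok}{\overline\kappa}
\newcommand{\tn}{\operatorname{tn}}

\title{The Optimal Error Term in the Fundamental Gap Estimate on Surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The first two Dirichlet eigenvalues of a convex domain of diameter $D$ in the plane or the round sphere differ by at least $3\pi^2/D^2$. Khan, Tuerkoen and Wei extended this, with an error term, to domains of restricted diameter on pinched surfaces whose curvature has small derivatives. We remove these hypotheses and find the optimal order of the error. If $0\le\uk\le\kappa\le\ok$ and $r$ is the inradius, the gap is at least
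$3\pi^2/D^2+c\,r^2/D^4-C(\ok-\uk)r^3/D^3$, with universal constants $c,C>0$. We also show that the uncorrected bound $3\pi^2/D^2$ is false in positive curvature. Without an upper curvature bound, the sharp constant in the limit $r/D\to0$ is $\pi^2$.
\end{abstract}

\maketitle

\section{Introduction}

Let $\Omega$ be a bounded domain in a Riemannian manifold. We write $0<\lambda_1<\lambda_2\le\dots$ for its Dirichlet eigenvalues and $u_i$ for the eigenfunctions, so that
\[
-\Delta u_i=\lambda_iu_i,\qquad u_i|_{\partial\Omega}=0,\qquad u_1>0 .
\]
This paper concerns lower bounds for the \emph{fundamental gap} $\Gamma(\Omega)=\lambda_2-\lambda_1$.

Andrews and Clutterbuck \cite{AC} proved that a convex domain of diameter $D$ in $\mathbb R^n$ satisfies
\begin{equation}\label{AC}
\Gamma(\Omega)\ge\frac{3\pi^2}{D^2}.
\end{equation}
The one-dimensional version, with a convex potential, is due to Lavine \cite{La}. Amato, Bucur and Fragal\`a \cite{ABF} added to \eqref{AC} a remainder of order $(\text{width})^6/D^8$. The estimate \eqref{AC} also holds on round spheres \cite{SWW,HW,DSW}. In contrast, $\Gamma D^2$ can be arbitrarily small once some sectional curvature is negative \cite{BCN,KN}.

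Surfaces of variable positive curvature $\uk\le\kappa\le\ok$ were first treated by Khan, Nguyen, Tuerkoen and Wei \cite{KNTW}. They obtained $\Gamma>\pi^2/D^2+\uk$ under a condition on the derivatives of $\kappa$. The closest predecessor of this paper is the theorem of Khan, Tuerkoen and Wei \cite{KTW} that
\begin{equation}\label{KTW}
\Gamma(\Omega)\ge\frac{3\pi^2}{D^2}-(12+3\pi)(\ok-\uk).
\end{equation}
It requires that $\kappa$ be positive and pinched, that $|\nabla\kappa|$ and the negative part of $\Delta\kappa$ be small, and that $D\le\pi/(2\sqrt{\ok})$. The question whether derivatives of the curvature are really needed is recorded in \cite{KT}.

Throughout, a \emph{convex domain} is a smoothly bounded disc in a Riemannian surface whose boundary has nonnegative geodesic curvature.\footnote{If $\kappa>0$, the Gauss--Bonnet theorem shows that a domain with convex boundary is a disc.} Its diameter $D$ and inradius $r$ are measured inside $\overline\Omega$, and curvature bounds are needed only there.

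\begin{thm}\label{main}
There are universal constants $c,C>0$ such that every convex domain with $0\le\uk\le\kappa\le\ok$ satisfies
\begin{equation}\label{gap}
\Gamma(\Omega)\ge\frac{3\pi^2}{D^2}+c\,\frac{r^2}{D^4}-C(\ok-\uk)\frac{r^3}{D^3}.
\end{equation}
In particular, \eqref{AC} holds whenever $(\ok-\uk)\,rD\le c/C$.
\end{thm}

Nothing is assumed about pinching, derivatives or the diameter. The constants come from a compactness argument. In the diameter range of \eqref{KTW} we also have an explicit estimate, with a constant smaller than $12+3\pi$.

\begin{thm}\label{explicit}
Every convex domain with $0\le\uk\le\kappa\le\ok$ and $\ok D^2\le\pi^2/4$ satisfies $\Gamma(\Omega)\ge3\pi^2/D^2-19(\ok-\uk)$.
\end{thm}

One would hope that \eqref{AC} holds on every positively curved surface. It does not. For $\uk=0$, both correction terms in \eqref{gap} have the right order throughout the range $\ok r^3\lesssim D$ in which \eqref{gap} has content.

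\begin{thm}\label{sharp}
There are $c',C'>0$ such that, for all $L\ge C'$ and $0\le\ok\le L$, some convex domain with $0\le\kappa\le\ok$, $1\le r\le2$ and $|D-L|\le1$ satisfies
\[
\Gamma(\Omega)\le\frac{3\pi^2}{D^2}+C'\frac{r^2}{D^4}-c'\,\ok\,\frac{r^3}{D^3}.
\]
Moreover, \eqref{AC} fails for some convex domains with $\kappa>0$ and no conjugate points.
\end{thm}

Finally, we determine how much a thin domain can lose when the curvature is not bounded above.

\begin{thm}\label{thin}
Every sequence of convex domains with $\kappa\ge0$ and $r/D\to0$ satisfies $\liminf\Gamma D^2\ge\pi^2$. The constant $\pi^2$ is optimal.
\end{thm}

We leave two questions open. The first is whether $\Gamma\ge\pi^2/D^2$ for every convex domain with $\kappa\ge0$. The second is whether the error term can be dropped in the whole range $\ok D^2\le\pi^2/4$. By Theorem \ref{main}, it can be dropped there when $r/D$ is below a universal constant.

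\subsection{Conformal flattening and the ends of a thin domain}

The proofs in \cite{KNTW,KTW} rest on log-concavity of $u_1$, and this is where derivatives of $\kappa$ enter. We use log-concavity only in constant curvature. We write $g=e^{2\phi}g_0$, where $g_0$ has constant curvature and $\phi=0$ on $\partial\Omega$. The lower curvature bound makes $\phi$ superharmonic. Passing to $g_0$ therefore decreases the diameter and makes the boundary more convex. Such factorizations are classical in the study of isoperimetric inequalities \cite{Ba}. Conformal changes of the ambient metric were applied to gap estimates in \cite{KST,KT}.

In a thin domain, the added convexity increases the gap while the weight $e^{2\phi}$ may decrease it. We show that the first effect wins, except within distance $O(r)$ of the two ends. There an upper curvature bound is necessary. If the end of a flat strip is folded in half and glued shut, the low eigenfunctions see a Neumann condition. The key estimate, Proposition \ref{endprop}, says that an end with $\kappa\le\ok$ acts as a Dirichlet condition displaced by at most $O(r+\ok r^3)$.

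\subsection{Overview of the paper}

Section \ref{s2} collects comparison results and constructs $\phi$. Section \ref{s3} proves Theorem \ref{explicit} and treats domains with $r$ comparable to $D$. In Section \ref{s4} we reduce thin domains to an interval with a convex potential, which gives the lower bound in Theorem \ref{thin}. Section \ref{s5} proves Theorem \ref{main}, assuming Proposition \ref{endprop}. That proposition is proved in Section \ref{s6}. The examples for Theorems \ref{sharp} and \ref{thin} are in the appendix.

\section{Distance functions and conformal comparison}\label{s2}

\subsection{Notation}
Put $\theta=\ok-\uk$, $\delta=d(\cdot,\partial\Omega)$, $d_p=d(p,\cdot)$ and $\tn_K(s)=\sqrt K\tan(\sqrt Ks)$. Let $\mathbb M^2_K$ be the simply connected surface of constant curvature $K$. Differential inequalities are meant in the sense of distributions.

Interior points of a convex domain are joined by minimizing geodesics in its interior. Since $\kappa\ge0$, the function $\delta$ is concave along geodesics \cite{CG}. For $0\le K\le\uk$, the standard comparison theorems give
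\[
KD^2\le\pi^2,\qquad 4Kr^2\le\pi^2,\qquad \Delta\delta\le-\tn_K(\delta),\qquad \Delta d_p\le 1/d_p .
\]
In particular $(\Delta+a^2)\sin(a\delta)\le0$ where $a\delta<\pi/2$. As in \cite{Ka}, this gives
\begin{equation}\label{inrad}
\int|\nabla f|^2\,dA\ge\frac{\pi^2}{4s^2}\int f^2\,dA\qquad\text{for $f\in H^1_0(\Omega)$ supported in }\{\delta\le s\}.
\end{equation}

\begin{lem}\label{barrier}
Let $w\le1$ be Lipschitz on $B(z,2)$. Suppose that $w\le0$ on $\partial\Omega$ and that $\Delta w\ge-1$ where $\delta<1$. Then $w(z)\le6\delta(z)$.
\end{lem}

\begin{proof}
We may assume $\delta(z)<1$. Let $p\in\partial\Omega$ be nearest to $z$. On $B(p,1)$ the function $d_p^2+5\delta-\frac52\delta^2$ has Laplacian at most $-1$, and it dominates $w$ on the boundary. Now apply the maximum principle.
\end{proof}

\subsection{Conformal flattening}

\begin{lem}\label{flatten}
For $0\le K\le\uk$, the problem
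\begin{equation}\label{liouville}
-\Delta\phi=\kappa-Ke^{-2\phi},\qquad\phi|_{\partial\Omega}=0
\end{equation}
has a smooth solution $\phi\ge0$ lying below every nonnegative supersolution. The surface $(\Omega,e^{-2\phi}g)$ is isometric to a convex domain $\Omega_0\subset\mathbb M^2_K$ of diameter at most $D$, whose boundary curvature is at least $|\nabla\phi|$. With $M=\max\phi$,
\begin{equation}\label{minmax}
\lambda_2(\Omega)\ge e^{-2M}\bigl(\lambda_1(\Omega)+\Gamma(\Omega_0)\bigr).
\end{equation}
\end{lem}

\begin{proof}
For $\phi\ge0$, the right side of \eqref{liouville} is nonnegative, bounded and nondecreasing in $\phi$. Monotone iteration from $0$ therefore gives the solution. The metric $e^{-2\phi}g\le g$ has curvature $K$, and its boundary curvature is that of $g$ plus $|\nabla\phi|$.

Any two interior points are joined, in the new metric, by a geodesic of length at most $\pi/\sqrt K$. So the developing map into $\mathbb M^2_K$ preserves distances and has convex image. Finally, the Dirichlet integral is conformally invariant, so $e^{-2M}\lambda_i(\Omega_0)\le\lambda_i(\Omega)\le\lambda_i(\Omega_0)$. This gives \eqref{minmax}.
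\end{proof}

\section{Comparison with space forms}\label{s3}

Let $K\ge0$. By \cite{AC} and \cite[Theorems 1.1 and 1.2]{DSW}, a strictly convex domain of diameter $D$ in $\mathbb M_K^2$ satisfies \eqref{AC}. Moreover, along each unit speed geodesic,
\begin{equation}\label{moc}
(\log u_1)'(t+s)-(\log u_1)'(t-s)\le-\frac{2\pi}D\tan\frac{\pi s}D+\tn_K(s).
\end{equation}
Both statements extend by exhaustion to all bounded open convex sets.

\subsection{The explicit estimate}

\begin{proof}[Proof of Theorem \ref{explicit}]
We may assume $\ok>0$. Let $T$ be the maximum of the torsion function, which solves $-\Delta w=1$ with $w|_{\partial\Omega}=0$. Comparison with $r\delta-\delta^2/2$ gives $T\le r^2/2$. Cheng's inequality \cite{Ch} states that $\lambda_1\le j_0^2/r^2$, where $j_0$ is the first zero of the Bessel function $J_0$. Hence $2\lambda_1T\le j_0^2<5.79$.

Bol's inequality \cite{Ba} states that $|\partial U|^2\ge|U|(4\pi-\ok|U|)$ for discs $U\subset\Omega$. It then also holds for disjoint unions of discs. Lemma \ref{flatten} with $K=0$ shows that $|\partial\Omega|=|\partial\Omega_0|\le\pi D$. So $\zeta=\ok|\Omega|/4\pi$ satisfies
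\[
\zeta(1-\zeta)\le\ok D^2/16\le\pi^2/64 .
\]
Since $|\Omega|\le\pi D^2$, we have $\zeta<0.62$, and it follows that $\zeta<0.191$.

The regular superlevel sets of $w$ are unions of discs. By the coarea formula and Bol's inequality, their area $A$ satisfies $-A'\ge4\pi-\ok A$. Therefore
\[
T\le\frac{-\log(1-\zeta)}{\ok}\le\frac{D^2}{16}\cdot\frac{-\log(1-\zeta)}{\zeta(1-\zeta)}\le0.086\,D^2 .
\]

Now take $K=\uk$. Then $-\Delta\phi\le\theta+2\uk M$ and $2\uk T\le0.425$, so $M\le\theta T/0.575$. By \eqref{minmax} and \eqref{AC} for $\Omega_0$,
\[
\frac{3\pi^2}{D^2}-\Gamma(\Omega)\le2M\Bigl(\lambda_1+\frac{3\pi^2}{D^2}\Bigr)\le\frac{5.79+6\pi^2\cdot0.086}{0.575}\,\theta\le19\,\theta.\qedhere
\]
\end{proof}

\subsection{Domains which are not thin}

For $K=0$ the next lemma is due to \cite{ABF}. The proof follows their idea of reducing to segments.

\begin{lem}\label{strict}
Inequality \eqref{AC} is strict for every bounded open convex set in $\mathbb M^2_K$, $K\ge0$.
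\end{lem}

\begin{proof}
If $KD^2=\pi^2$, the set is a lune of angle $\pi/\nu$ with $\nu\ge1$, and $\Gamma=(2\nu+2)K>3K$. Otherwise rescale so that $D=\pi$ and $K<1$.

We apply Klartag's needle decomposition \cite{Kl} to $u_1u_2$, which has mean zero and is nonzero almost everywhere. It disintegrates the area into measures $\mathcal J\,dt$ on disjoint open geodesic segments $I$, with $\mathcal J''+K\mathcal J\le0$ and $\int_Iu_1u_2\mathcal J=0$. Riccati comparison gives
\begin{equation}\label{needle}
(\log\mathcal J)'(t+s)-(\log\mathcal J)'(t-s)\le-2\tn_K(s)-2\beta(s)
\end{equation}
with $\beta=0$.

Whenever \eqref{needle} holds with a continuous $\beta\ge0$, we can combine it with \eqref{moc} and apply the gap comparison of \cite[Section 3]{AC} on compact subintervals of $I$. It shows that the Neumann gap of the weight $u_1^2\mathcal J$ is at least the first eigenvalue of
\[
-\varphi''+(2\tan s+\beta)\varphi'\quad\text{on }(0,|I|/2),
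\]
with a Dirichlet condition at $0$ and a Neumann condition at $|I|/2$. The supersolution $\sin s$ shows that this eigenvalue is at least $3$. It exceeds $3$ unless $|I|=\pi$ and $\beta\equiv0$.

Suppose $\Gamma=3$. Apply these Poincar\'e inequalities to $u_2/u_1$ and integrate over the segments. Equality must hold on almost every segment, so almost every segment is a diameter. Any two closed diameters meet, by the triangle inequality for the diagonals of a convex quadrilateral. So our segments pairwise share an endpoint. There are infinitely many, so they all share the same one. Then $\mathcal J$ is the density of polar coordinates, which vanishes at that endpoint. Hence \eqref{needle} holds with some $\beta$ that is positive near $\pi/2$, a contradiction.
\end{proof}

\begin{prop}\label{thick}
If a sequence of convex domains has $\uk\ge0$, $\inf r/D>0$ and $\theta D^2\to0$, then $\liminf\Gamma D^2>3\pi^2$.
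\end{prop}

\begin{proof}
Rescale so that $D=1$. Pass to a subsequence which realizes the lower limit and along which $\uk\le\pi^2$ converges. If $\uk\to0$, take $K=0$, so that $M\le\ok r^2/2\to0$. Otherwise take $K=\uk$ and $s=2\sqrt{\theta/K}\to0$. The function $F=\log(1+s\sin(\sqrt K\delta))$ satisfies
\[
-\Delta F\ge K-K(1-s^2)e^{-2F}\ge\ok-Ke^{-2F}
\]
once $s\le1$. So $\phi\le F$, and again $M\to0$.

Since $\lambda_1\le j_0^2/r^2$ is bounded, \eqref{minmax} gives $\Gamma(\Omega)\ge\Gamma(\Omega_0)-o(1)$. A subsequence of the domains $\Omega_0$ converges to a convex body in a space form, with nonempty interior and diameter at most $1$. The eigenvalues converge too, and Lemma \ref{strict} applies to the limit.
\end{proof}

\section{The one-dimensional model}\label{s4}

In Sections \ref{s4}--\ref{s6} we consider a sequence of convex domains with $\kappa\ge0$ and $r/D\to0$. We suppress the index, take it large, and pass to subsequences freely. Constants $c,C>0$ may depend on the sequence but not on the index.

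\subsection{Geometry of thin domains}

Apply Lemma \ref{flatten} with $K=0$, identify $\Omega$ with $\Omega_0$, and rescale so that its minimal Euclidean width is $\pi$. The minimal width is realized by a chord. So in suitable coordinates
\[
\Omega=\{0<x<L,\ f_-(x)<y<f_+(x)\}\subset\mathbb R\times(0,\pi),\qquad g=\rho\,(dx^2+dy^2),
\]
where $\rho=e^{2\phi}\ge1$ and the convex function $W=\pi-(f_+-f_-)$ has minimum $0$. We have $r\ge\pi/3$ and $L\le D\le L+\pi+2r$. Hence $L\to\infty$ and $D/L\to1$.

We write $\Delta_0$ for the Euclidean Laplacian. Integrals without $dA$ are Euclidean, and eigenfunctions are extended by zero. Let $m$ be the image of the measure $\kappa\,dA$ under $x$, and put
\[
\varepsilon(x)=\int e^{-|x-x'|}\,dm(x'),\qquad Q_x=\Omega\cap\{|x'-x|\le1\}.
\]
The Gauss--Bonnet theorem gives $\varepsilon\le2\pi$ and $\int\varepsilon\,dx\le4\pi$.

\begin{lem}\label{factor}
There is a universal $R_0$ such that
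\begin{equation}\label{sweep}
m([a,b])\le2\int_{a-R_0}^{b+R_0}W''\qquad\text{whenever }R_0<a<b<L-R_0 .
\end{equation}
Moreover $\varepsilon\le C\ok$, and
\begin{equation}\label{rho}
\|\rho-1\|_{L^{3/2}(Q_x)}+\int_{f_-(x)}^{f_+(x)}(e^\phi-1)\,dy\le C\varepsilon(x).
\end{equation}
\end{lem}

\begin{proof}
The function $\phi$ is the Green potential of $\kappa\,dA$. So the Euclidean curvature measure of $\partial\Omega$ dominates $|\nabla\phi|\,ds=\int\omega_z\,\kappa\,dA(z)$, where $\omega_z$ is harmonic measure. As $\Omega$ lies in a strip, $\omega_z(|x-x(z)|>R)\le Ce^{-R}$. This proves \eqref{sweep}.

Each of the arcs $\partial\Omega\cap\{x\le L/4\}$ and $\partial\Omega\cap\{x\ge3L/4\}$ turns by at least $\pi-O(1/L)$. Taking $R=L/8$ therefore gives $m([x-2,x+2])\le1.1\pi$ for every $x$.

Let $\mu$ be the part of $\kappa\,dA$ over $[x-2,x+2]$. Comparison with the Green function of the strip gives, on $Q_x$,
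\[
\phi(z)\le C\varepsilon(x)+\phi_1(z),\qquad\phi_1(z)=\frac1{2\pi}\int\log\frac C{|z-z'|}\,d\mu(z').
\]
Since $\mu$ has mass at most $1.1\pi$, Jensen's inequality gives
\[
e^{j\phi_1(z)}-1\le C\int|z-z'|^{-0.55j}\,d\mu(z'),\qquad j=1,2 .
\]
The mass of $\mu$ is also at most $C\varepsilon(x)$, so Minkowski's inequality yields \eqref{rho}. In particular $Q_x$ has bounded area for $g$, and so $\varepsilon\le C\ok$.
\end{proof}

Let $H(x)=\max_y\delta(x,y)$. Since $\delta$ is concave along geodesics, the superlevel sets of $H$ are intervals. Using vertical chords, the boundary curve and $\rho\ge1$, we obtain
\begin{gather}
|x(z)-x(z')|\le d(z,z')\le|x(z)-x(z')|+C,\label{dist}\\
\tfrac\pi2-\max_{|x'-x|\le2}W(x')\le H(x)\le\tfrac\pi2-\tfrac12W(x)+C\varepsilon(x).\label{H}
\end{gather}
Here $W=+\infty$ outside $[0,L]$, and the lower bound for $H$ comes from the point $(x,\pi/2)$.

Following Jerison \cite{Je}, let $\ell$ be the number for which the interval $\{W\le\ell^{-2}\}$ has length $\ell$. Convexity gives $(L/\pi)^{1/3}\le\ell\le L$. Let $x_0$ be the midpoint of this interval, and put $z_0=(x_0,\pi/2)$ and $t=(x-x_0)/\ell$.

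The convex functions $\frac2\pi\ell^2W$ of $t$ converge locally uniformly to a convex function $V\ge0$ on an interval $J=(t_-,t_+)\supset(-\frac12,\frac12)$. They tend to $+\infty$ outside $\overline J$, and $V(t)\ge\frac2\pi|t|$ for $|t|>\frac12$. We say that a statement holds \emph{in the bulk} if it holds uniformly for $t$ in each compact subset of $J$. Statements about one end also hold at the other.

The functions $f_-$ and $\pi-f_+$ are convex and lie between $0$ and $W$. Suppose that $W\le\omega$ on a fixed open $t$-interval. Then on its compact subintervals, \eqref{sweep} gives
\begin{equation}\label{star}
|f_\pm'|+\varepsilon+\int(W''+\varepsilon)\,dx\le C\omega/\ell+Ce^{-c\ell}.
\end{equation}
In the bulk the right side is $O(\ell^{-3})$.

\begin{lem}\label{height}
Fix $N\ge1$, and fix $t_1$ with $t_1>t_+$ or $t_1>2N$. Then $\delta\le\frac\pi2-N\ell^{-2}$ on $\{t\ge t_1\}$. Moreover $r=\frac\pi2+O(\ell^{-2})$.
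\end{lem}

\begin{proof}
We have $H(x_0)\ge\frac\pi2-\ell^{-2}$. If the first claim fails, then $H\ge\frac\pi2-N\ell^{-2}$ for $0\le t\le t_1$. By \eqref{H},
\[
W\le2N\ell^{-2}+C\varepsilon\qquad\text{for }0\le t\le t_1.
\]
Since $\int\varepsilon\le4\pi$ and $W$ is nondecreasing for $t\ge\frac12$, this gives $W=O(\ell^{-1})$ locally in $(0,t_1)$. Now \eqref{star} gives $\varepsilon=O(\ell^{-2})$, hence $W=O(\ell^{-2})$, and hence $\varepsilon=O(\ell^{-3})$. So $t_1\le t_+$ and $V\le4N/\pi$ on $(0,t_1)$. This contradicts the choice of $t_1$.

It follows that a maximum point of $\delta$ has bounded $t$-coordinate, say $t\le0$. Join it to $p=(x_0+\ell/4,\pi/2)$ by a minimizing geodesic, which has length $O(\ell)$. We have $\delta(p)\ge\frac\pi2-\ell^{-2}$, while $\delta\le\frac\pi2+C\ell^{-3}$ where the geodesic crosses $t=\frac18$. Concavity of $\delta$ gives $r\le\frac\pi2+C\ell^{-2}$.
\end{proof}

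\subsection{Convergence of the eigenfunctions}

For $i=1,2$ we have $\lambda_i\ge\pi^2/4r^2$ by \eqref{inrad}. An inscribed rectangle gives $\lambda_i\le1+C\ell^{-2}$. So we may assume that $\ell^2(\lambda_i-1)\to E_i$. Put
\[
\sigma=\sin\frac{\pi\delta}{2r},\qquad F_i=\frac{|u_i|}\sigma ,
\]
and normalize $u_i$ by $\sup F_i=1$.

\begin{lem}\label{bulk}
There are solutions of $-\alpha_i''+V\alpha_i=E_i\alpha_i$ on $J$ such that, in the bulk,
\[
u_i=\alpha_i(t)\sin y+o(1),\qquad F_i\le|\alpha_i(t)|+o(1).
\]
Moreover $\partial_tu_i\rightharpoonup\alpha_i'\sin y$ in $L^2(dt\,dy)$ over compact subsets of $J$.
\end{lem}

\begin{proof}
We drop the index $i$. By \eqref{rho} and convexity, the solutions of $-\Delta_0u=\lambda\rho u$ are uniformly H\"older continuous up to the boundary \cite[Chapter 8]{GT}. Any limit of horizontal translates in the bulk is a bounded solution of $\Delta_0u+u=0$ on the strip with zero boundary values. It is therefore a multiple of $\sin y$. Thus $u=A_0\sin y+o(1)$, where
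\[
A_0=\frac2\pi\int ue_0\,dy,\qquad e_0=\sin\frac{\pi(y-f_-)}{\pi-W}.
\]
Test the equation with $\chi(t)e_0$, where $\chi$ is supported in a fixed compact subset of $J$. By \eqref{rho} and \eqref{star},
\[
\Bigl|\int A_0\Bigl(\chi''-\ell^2\Bigl(\frac{\pi^2}{(\pi-W)^2}-\lambda\Bigr)\chi\Bigr)dt\Bigr|\le C\ell^{-2}\int|\chi'|\,dt .
\]
So the bounded functions $A_0$ are locally uniformly Lipschitz in $t$, and they converge to a solution $\alpha$.

For the weak convergence we use the identity
\begin{equation}\label{cacc}
\int|\nabla(\chi u)|^2-\lambda\int\rho\chi^2u^2=\int(\partial_x\chi)^2u^2 .
\end{equation}
Since $\int u_y^2\,dy\ge\int u^2\,dy$, it gives $\int(\partial_x(\chi u))^2\le C/\ell$ whenever $\int\varepsilon\,dx\le C/\ell$ near the support of $\chi$. This bounds $\partial_tu$ in $L^2(dt\,dy)$.

Finally, fix $z$ in the bulk and let $w=|u|-|\alpha(t(z))|\sin\delta$. On $B(z,2)$ we have $\sin y\le\sin\delta+o(1)$, so $w\le o(1)$. Also $\Delta w\ge-w-o(1)\ge-o(1)$ where $\delta<1$. Lemma \ref{barrier} gives $w(z)\le o(1)\delta(z)$, which is the bound on $F$.
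\end{proof}

To control the ends, note that $\sin(\sqrt{\lambda_i}\,\delta)/\sigma\to1$ uniformly. By \eqref{inrad}, the maximum principle applies wherever $\sqrt{\lambda_i}\,\delta<\pi/2$. Hence
\begin{equation}\label{tail}
\sup_{t\ge t'}F_i\le(1+o(1))\sup_{t=t'}F_i\qquad\text{if }\sqrt{\lambda_i}\,\delta<\tfrac\pi2\text{ on }\{t\ge t'\}.
\end{equation}
By Lemma \ref{height}, this applies to each fixed $t'$ which is large or exceeds $t_+$.

\begin{lem}\label{ends}
If $t_+<\infty$, then for small fixed $\eta>0$,
\[
\sup_{t\ge t_+-\eta}F_i\le(1+C\eta^2)\,|\alpha_i(t_+-\eta)|+o(1).
\]
\end{lem}

\begin{proof}
On the region $|t-t_+|\le\eta$, let $\varrho=d_{z_0}/\ell=t+o(1)$ and $\Psi=1-\Lambda(t_++2\eta-\varrho)^2$. The function $\sigma$ is positive and concave along geodesics, so $\langle\nabla\sigma,\nabla d_{z_0}\rangle\le\sigma/d_{z_0}$. As $\Psi$ increases with $\varrho$,
\[
(\Delta+\lambda_i)(\sigma\Psi)\le\sigma\ell^{-2}\bigl(\Psi''+3\Psi'/\varrho+C\Psi\bigr)<0
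\]
for a large fixed $\Lambda$ and all small $\eta$. So the supremum $S$ of $F_i/\Psi$ over the region equals its supremum over the cuts $t=t_+\pm\eta$.

Apply \eqref{tail} with $t'=t_++\eta/2$. It shows that $F_i/\Psi\le(1-c\eta^2)S$ on the right cut, if that cut is nonempty. So $S$ is the supremum over the left cut. Lemma \ref{bulk} and \eqref{tail} finish the proof.
\end{proof}

We will use Lavine's theorem \cite{La}. For a convex potential on an interval of length $a$, the Dirichlet gap is at least $3\pi^2/a^2$ and the Neumann gap is at least $\pi^2/a^2$. Equality holds only for constant potentials.

\begin{prop}\label{limit}
We have $\alpha_1>0$, $\alpha_2\not\equiv0$, $\int_J\alpha_1\alpha_2=0$ and $E_2>E_1$. If $J$ is bounded, then $v=\alpha_2/\alpha_1$ has finite nonzero limits at $t_\pm$, and $E_2-E_1\ge\pi^2/|J|^2$.
\end{prop}

\begin{proof}
Since $\sup F_i=1$, Lemmas \ref{bulk} and \ref{ends} together with \eqref{tail} show that $\max|\alpha_i|$, understood as a supremum, equals $1$. In particular $\alpha_1>0$.

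Let $\chi(t)$ be supported in $\{t\ge t_1\}$, with $N$ and $t_1$ as in Lemma \ref{height}. Then \eqref{inrad} and \eqref{cacc} give
\begin{equation}\label{agmon}
(N-C)\,\ell^{-1}\int\chi^2u_i^2\,dA\le C\int\chi'^2\,dt .
\end{equation}
Also $|u_i|\le1$. So $\ell^{-1}u_i^2\,dA$ has arbitrarily small mass outside a large compact subset of $J$, and orthogonality passes to the limit. The identity
\[
\Gamma\int\chi u_1u_2\,dA=\int\partial_x\chi\,(u_1\partial_xu_2-u_2\partial_xu_1)
\]
passes to the limit as well, provided $\chi'$ has compact support in $J$. It yields
\begin{equation}\label{wronski}
\alpha_1^2v'(t)=(E_2-E_1)\int_t^{t_+}\alpha_1\alpha_2 .
\end{equation}
If $E_2=E_1$, then $v$ is constant, which contradicts orthogonality.

Now let $J$ be bounded. By Lemma \ref{ends},
\begin{equation}\label{mono}
|\alpha_i(s)|\le\bigl(1+C(t_+-t)^2\bigr)|\alpha_i(t)|\qquad\text{for $t\le s<t_+$ and $t$ near $t_+$.}
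\end{equation}
So \eqref{wronski} gives $|v'|\le C|v|$ near $t_+$, and $v$ has a finite nonzero limit there. Integrating by parts, we get $\int\alpha_1^2v'^2=(E_2-E_1)\int\alpha_2^2$.

By \eqref{mono} and the mean value theorem, there are intervals $[a_j,b_j]$ exhausting $J$ with $(\log\alpha_1)'(b_j)\le o(1)$ and $(\log\alpha_1)'(a_j)\ge-o(1)$. On $[a_j,b_j]$, the function $\alpha_1$ is thus the ground state of a Robin problem with parameters at least $-o(1)$. Replacing a negative parameter by $0$ changes bounded eigenvalues by $o(1)$. A parameter $\beta\ge0$ at $b_j$ is the limit, as $n\to\infty$, of a Neumann condition with the added convex potential $2\beta n^2(t-b_j+1/n)_+$.

By Lavine's theorem, the Robin gap is therefore at least $\pi^2/|J|^2-o(1)$. This gap is the Neumann gap of the weight $\alpha_1^2$ on $[a_j,b_j]$. Testing with $v$ and letting $j\to\infty$ proves the last claim.
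\end{proof}

\begin{proof}[Proof of the lower bound in Theorem \ref{thin}]
We have $\Gamma\ell^2\to E_2-E_1>0$. If $L/\ell\to\infty$, then $\Gamma D^2\to\infty$. Otherwise $|J|\le\lim L/\ell<\infty$, and Proposition \ref{limit} applies.
\end{proof}

\subsection{Harnack estimates}

\begin{lem}\label{harnack}
Suppose that $J$ is bounded.
\begin{enumerate}
\item[(a)] In the bulk, $u_2/u_1=v(t)+o(1)$ up to the boundary.
\item[(b)] For small fixed $\eta>0$, the function $u_2$ has no zeros in $\Omega\cap\{t\le t_-+\eta\}$.
\item[(c)] If $\delta(p)\ge\frac12$ and $u_i$ has no zeros in $\Omega\cap\{|x-x(p)|\le R+C\}$, then $|u_i|\le C_R|u_i(p)|$ on $\{|x-x(p)|\le R\}$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) Away from the boundary this follows from Lemma \ref{bulk}. Let $U$ be the intersection of $\Omega$ with a small Euclidean disc about a boundary point $p$. Let $h$ be the harmonic measure of the circular part of $\partial U$, and let $\mathcal G$ be the Green function of $U$. The $3G$ inequality \cite{CZ} states that
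\[
\mathcal G(z,z')\mathcal G(z',z'')\le C\,\mathcal G(z,z'')\bigl(1+\mathcal G(z,z')+\mathcal G(z',z'')\bigr).
\]
The constant is universal for simply connected planar domains, by conformal invariance. Since $h$ is an increasing limit of Green potentials, \eqref{rho} gives $\mathcal G(\rho h)\le h/4$ and $\mathcal G\rho\le1/4$ for a fixed small radius.

The Neumann series now gives $u_1\le2h$. The function $w=u_2-v(t(p))u_1$ is $o(1)$ on $U$ and satisfies $|(\Delta+\lambda_2)w|\le C\Gamma u_1$. So the same series gives $|w|\le o(1)h$. The boundary Harnack principle \cite{JK}, applied to $h$ and the greatest harmonic minorant of $u_1$ in $U$, gives $h\le Cu_1$ in the disc of half the radius.

(b) By (a), the cut $t=t_-+\eta$ lies in one of the two nodal domains of $u_2$. The other one is connected, and it meets $\{t>t_-+\eta\}$ because $\alpha_2$ changes sign there. The strong maximum principle then excludes zeros.

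(c) The Cheng--Yau estimate \cite{CY} gives $|\nabla\log|u_i||\le C/\delta$. We integrate it along geodesics from $p$, on which $\delta$ is concave. This gives $|u_i|\le C_R|u_i(p)|\delta^{-N}$ for some $N=N(R)$. Since $\delta$ dominates the Euclidean distance to the boundary, the local $L^{1/(2N)}$ norm of $u_i$ is at most $C_R|u_i(p)|$. Now apply the local maximum principle to the subsolution $|u_i|$ of $\Delta_0+\lambda_i\rho$, using \eqref{rho}.
\end{proof}

\section{Fundamental gap comparison}\label{s5}

Suppose that Theorem \ref{main} is false. Then for each $n$ some domain violates \eqref{gap} with $c=1/n$ and $C=n$. Since $\Gamma>0$ and $r\le D$, this sequence satisfies
\[
\limsup\Gamma D^2\le3\pi^2,\qquad\theta r^3/D\to0 .
\]
By Proposition \ref{thick} we have $r/D\to0$, so Section \ref{s4} applies. Proposition \ref{limit} shows that $\ell\ge cL$, so $J$ is bounded. Since $\uk\le\pi^2/L^2$, we also have
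\[
k:=1+\ok=o(L).
\]
We will prove that
\begin{equation}\label{goal}
\Gamma\ge\frac{3\pi^2}{D^2}+\frac c{L^4}-\frac{C\ok}{L^3}.
\end{equation}
As $\ok\le\theta+\pi^2/L^2$, this contradicts the choice of the sequence.

\subsection{The estimate at the ends}

Put $\xi=\min(x,L-x)$. For small fixed $\eta>0$, let
\[
x_\eta=\inf\{x:W(x)\le\eta\},\qquad\hat x_\eta=x_\eta+R_0+3+\log(1/\eta).
\]
Integration by parts gives $\int\xi W''\le C$. For $x_*$ in the bulk, it also gives $\int_{x_\eta}^{x_*}(x-x_\eta)W''\le\eta+o(1)$. Summing \eqref{sweep} over unit intervals, we find
\begin{equation}\label{moments}
\int_0^L(\xi+1)\varepsilon\,dx\le C,\qquad\int_{\hat x_\eta-1}^{x_*}(x-\hat x_\eta+2)\,\varepsilon\,dx\le C\eta .
\end{equation}
In the second integral, the part of $m$ to the left of $x_\eta+R_0+2$ contributes $O(\eta)$, by the choice of $\hat x_\eta$.

The following estimate is proved in Section \ref{s6}.

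\begin{prop}\label{endprop}
For $i=1,2$ and small fixed $\eta>0$,
\[
|u_i|\le\frac CL\bigl((x-\hat x_\eta)_++C_\eta k\bigr),
\]
where $C$ does not depend on $\eta$.
\end{prop}

\begin{lem}\label{model}
Put $s=x/L$. Then $J$ corresponds to $0<s<1$, and $V\equiv0$. After a choice of sign, $\alpha_i=\sin(i\pi s)$ and $L^2(\lambda_i-1)\to i^2\pi^2$.
\end{lem}

\begin{proof}
We first show that $\alpha_i$ vanishes at $t_-$. If $t_-$ corresponds to $s=0$, this follows from Proposition \ref{endprop}. Otherwise, \eqref{star} with $\omega=\pi$ gives $\int\varepsilon\,dx\le C/\ell$ near $t_-$. By \eqref{cacc}, $\partial_tu_i$ is then bounded in $L^2$ across $t_-$. By \eqref{agmon}, the limit of $u_i$ vanishes for $t<t_-$. So $\alpha_i(t_-)=0$ in this case too.

Thus $E_1<E_2$ are Dirichlet eigenvalues for $V$ on $J$, and $E_1$ is the lowest. Lavine's theorem\footnote{If $V$ is unbounded, the inequality follows by monotone approximation. In the equality case, normalize the $\alpha_i$ in $L^2$. The first variation $\int P(\alpha_2^2-\alpha_1^2)$ then vanishes for $P=1,t,V$. Since $v$ is strictly monotone, $\alpha_2^2-\alpha_1^2$ has at most two zeros. This forces $V$ to be affine, hence bounded.} and $\limsup\Gamma L^2\le3\pi^2$ force $|J|=\lim L/\ell$ and $V$ to be constant. The constant is zero because $W$ is convex with minimum $0$.
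\end{proof}

\subsection{Comparison with a trapezoid}

Let $l_\pm$ be the tangent lines to $f_\pm$ at $L/2$, and put
\[
b=l_+-l_-,\qquad e=\sin\frac{\pi(y-l_-)}b,\qquad q_\pm=|l_\pm-f_\pm|,\qquad q=q_++q_- .
\]
The functions $q_\pm$ are convex and vanish at $L/2$, and $q''=W''$. By Lemma \ref{model} and \eqref{star}, $l_\pm'=o(L^{-3})$ and $b=\pi+o(L^{-2})$. On $\overline\Omega$ we have $0\le e=\sin y+o(L^{-2})$.

Let $\Lambda_i$ and $a_i$ be the Dirichlet eigenvalues and eigenfunctions of $-\partial_x^2+\pi^2/b^2$ on $[0,L]$. We normalize them so that $a_i(Ls)\to\sin(i\pi s)$ in $C^2[0,1]$. The potential is convex, so $\Lambda_2-\Lambda_1\ge3\pi^2/L^2$.

The functions $U_i=a_ie$ satisfy $(\Delta_0+\Lambda_i)U_i=o(L^{-4})$. With $\nu$ the outer normal, Green's formula gives
\begin{equation}\label{green}
(\lambda_i-\Lambda_i)\int u_iU_i=B_i-P_i+o(L^{-3}),
\end{equation}
where
\[
B_i=-\int_{\partial\Omega}U_i\,\partial_\nu u_i,\qquad P_i=\lambda_i\int(\rho-1)u_iU_i .
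\]
Here $\int u_iU_i=(\frac\pi4+o(1))L$, $B_1>0$ and $P_1\ge0$. The terms $B_i$ measure the effect of convexity, and the terms $P_i$ the effect of the weight. The next lemma adapts Lavine's comparison of a convex function with a chord.

\begin{lem}\label{chord}
We have $B_2\ge(1+c)B_1$.
\end{lem}

\begin{proof}
Consider the probability measures on $\partial\Omega$ with density $U_1|\nabla u_1|/B_1$. Their images under $s=x/L$ converge to a probability measure $\omega$ on $[0,1]$.

In the bulk, $e=(1+o(1))q_\pm$ on the two sides of the boundary. By Lemma \ref{bulk} and Green's formula, the flux of $u_1$ through either side converges weakly, on the unit scale, to $\sin(\pi s)\,dx$. The convex functions $Lq_\pm(Ls)/B_1$ are monotone on each side of $s=\frac12$. They are therefore locally bounded, and they converge locally uniformly. Thus $d\omega=Q\sin^2(\pi s)\,ds$ on $(0,1)$, where $Q\ge0$ is convex and $Q(\frac12)=0$.

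The ratio $B_2/B_1$ is the mean of $(u_2/u_1)(a_2/a_1)$ for these measures. We have $a_2/a_1\to2\cos\pi s$ uniformly, and $u_2/u_1\to2\cos\pi s$ in the bulk. For small $s_0$, Lemma \ref{harnack}(b) gives $u_2>0$ on $\{s\le s_0\}$, so $(\Delta+\lambda_1)u_2\le0$ there. By the maximum principle, $u_2/u_1\ge2\cos\pi s_0-o(1)$ on that set. Arguing likewise at the other end, we obtain
\[
\liminf\frac{B_2}{B_1}-1\ge3\,\omega(\{0,1\})+\int_0^1Q\,(\sin^22\pi s-\sin^2\pi s)\,ds .
\]
The function $\sin^22\pi s-\sin^2\pi s$ is orthogonal to affine functions, and it is negative exactly on $(\frac13,\frac23)$. Subtract from $Q$ its chord through $\frac13$ and $\frac23$. This shows that the integral is positive unless $Q$ is affine. If $Q$ is affine, then $Q\equiv0$ and $\omega(\{0,1\})=1$.
\end{proof}

Put $G=L^2B_1$ and $X=C_1(G+k)$, where $C_1$ is a large constant.

\begin{lem}\label{gain}
We have
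\[
\int_{\xi\ge3X}\xi^4W''\,dx\le CG\qquad\text{and}\qquad G+\ok+(D-L)\ge\frac cL .
\]
\end{lem}

\begin{proof}
Let $A(x)=\int u_1\sin y\,dy$. Since $\lambda_1\rho\ge1$, the measure $A''$ is at most the image under $x$ of the boundary measure with density $|\nabla u_1|\sin y$. Hence, for $x\le L/2$,
\[
A(x)\ge\frac{2x}LA(L/2)-\int_{\partial\Omega\cap\{x'\le L/2\}}\min(x,x')\,|\nabla u_1|\sin y\ge\frac{cx-CG}L .
\]
In the last step we used $\sin y\le e+o(L^{-2})$, $\int_{\partial\Omega}|\nabla u_1|\le CL$ and $a_1\ge c\xi/L$.

Fix a small $\eta_0\le\frac1{10}$. Proposition \ref{endprop} gives $A(x_{\eta_0})\le Ck/L$, so $x_{\eta_0}\le C(G+k)$. Take $C_1$ large and let $\xi(x)\ge X$. Then $W\le\frac1{10}$ on $[x-2,x+2]$ and $A(x)\ge c\xi/L$. By Lemma \ref{harnack}(c),
\begin{equation}\label{core}
u_1\ge c\,\xi/L\quad\text{on the Euclidean disc of radius $\tfrac12$ about }(x,\pi/2).
\end{equation}
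The flux of $u_1$ through a boundary arc $\Sigma$ equals $\lambda_1\int\omega_z(\Sigma)u_1\,dA$. So the flux through each of the two arcs over $[x-1,x+1]$ is at least $c\xi/L$. On these arcs $U_1\ge cq_\pm\xi/L$. Summing, and using the monotonicity of $q_\pm$, we get
\[
G\ge c\int_{\xi\ge X+1}\xi^2q\,dx .
\]
Since $q(x)=\int_x^{L/2}(x'-x)W''(x')\,dx'$, the first claim follows.

For the second claim we may assume $G,\ok\le1$, so that $X\le C$. Over $\frac\pi8\le y\le\frac{7\pi}8$, the left part of $\partial\Omega$ is a convex graph $x=\gamma(y)$ with $0\le\gamma\le X$. On one of the intervals $[\frac\pi8,\frac\pi4]$ and $[\frac\pi4,\frac{3\pi}8]$ we have $\gamma\ge\gamma(\frac\pi4)$.

The convex set $\Omega\cap\{x<X+2\}$ has bounded diameter and contains a unit disc. So the corresponding arc has harmonic measure at least $c$, seen from the disc in \eqref{core} with $x=X$. It therefore carries flux at least $c/L$, and $G\ge c\gamma(\frac\pi4)$. In the same way, the right boundary point at height $\frac{3\pi}4$ has $x\ge L-CG$. Hence $D^2\ge(L-CG)^2+\pi^2/4$, which gives the claim.
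\end{proof}

\begin{lem}\label{loss}
For every $\eta>0$ we have $L^2|P_2|\le\eta G+C_\eta\ok$.
\end{lem}

\begin{proof}
By \eqref{rho} and Proposition \ref{endprop}, the left half of $\Omega$ contributes at most
\begin{equation}\label{P2}
C\int_0^{L/2}(x+1)\bigl((x-\hat x_\eta)_++C_\eta k\bigr)\varepsilon\,dx
\end{equation}
to $L^2|P_2|$. The right half is symmetric.

Let $Y\ge12X$ and split $m$ at $\xi=Y/2$. We use \eqref{sweep} and Lemma \ref{gain} for $\xi\ge Y/2$, and $m(\xi\le Y/2)\le C\ok Y$ for the rest. This gives
\begin{equation}\label{far}
\int_{\xi\ge Y}\xi^2\varepsilon\,dx\le CGY^{-2}+C\ok Y^3e^{-Y/2}\le CGY^{-2}+C\ok .
\end{equation}

\emph{Case 1: $X$ is bounded.} Use \eqref{P2} with $\eta=\eta_0$. Since $\varepsilon\le C\ok$, it is at most $C\ok Y^3+CGY^{-2}$. Choose $Y$ large and fixed.

\emph{Case 2: $X\to\infty$.} Take $Y=12X$. By \eqref{moments} and \eqref{far}, the quantity \eqref{P2} is at most
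\[
C_\eta k+C\eta Y+CGY^{-2}+C\ok\le(C\eta+o(1))G+C_\eta(1+\ok).
\]
Here $1=o(G+\ok)$. Renaming $\eta$ gives the claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Combine \eqref{green} with Lemmas \ref{chord} and \ref{loss}, taking $\eta$ small. We obtain
\[
\Gamma\ge\frac{3\pi^2}{L^2}+\frac{cG-C\ok}{L^3}+o(L^{-4})\ge\frac{3\pi^2}{D^2}+\frac{c\,(G+\ok+D-L)-C\ok}{L^3}+o(L^{-4}).
\]
Lemma \ref{gain} now gives \eqref{goal}.
\end{proof}

\section{Proof of Proposition \ref{endprop}}\label{s6}

Write $u=|u_i|$. We have
\[
-\Delta\sigma-\frac{\pi^2}{4r^2}\sigma=\frac\pi{2r}\cos\Bigl(\frac{\pi\delta}{2r}\Bigr)|\Delta\delta|,
\]
where $|\Delta\delta|=-\Delta\delta$ is a measure. Testing $\Delta u\ge-\lambda_iu$ with $\sigma$ therefore gives
\begin{equation}\label{L1}
\int u\,(r-\delta)\,|\Delta\delta|\le C\Bigl(\lambda_i-\frac{\pi^2}{4r^2}\Bigr)\int u\sigma\,dA\le\frac CL .
\end{equation}
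We show that the measure $(r-\delta)|\Delta\delta|$ has mass at least $c/k$ near the end of $\Omega$.

\subsection{The tip of an inner parallel set}

Let $0<c_0\le\eta/8$ and $\tau=c_0k^{-1/2}$, so that $\tau\ell^2\to\infty$. The set $\Omega_\tau=\{\delta\ge r-\tau\}$ contains every geodesic whose endpoints it contains. It also contains the points $(x,\pi/2)$ of the bulk. Let $z$ maximize $d_{z_0}$ on $\Omega_\tau\cap\{x\le x_0\}$. Then
\begin{equation}\label{tip}
\Omega_\tau\subset\{x>x(z)-C\},\qquad t(z)\le t_-+o(1),\qquad x(z)\ge x_\eta-C/\eta .
\end{equation}
The first two statements follow from \eqref{dist}. For the third, \eqref{H} gives $\eta\le W\le2\tau+C\varepsilon+o(1)$ on $(x(z),x_\eta)$. So $\varepsilon\ge c\eta$ there, while $\int\varepsilon\le4\pi$.

\begin{lem}\label{mass}
For each sufficiently small fixed $c_0$,
\[
\int_{B(z,1/2)}(r-\delta)\,|\Delta\delta|\ge c_0\tau^2 .
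\]
\end{lem}

\begin{proof}
Otherwise the inequality fails along a diagonal sequence with $c_0\to0$. By \eqref{tip} with $\eta=\frac1{10}$, the domain contains a Euclidean unit disc within bounded distance of $z$. Volume comparison then gives $|B(z,s)|\ge cs^2$ for $s\le1$. By \cite{CGT}, the injectivity radius at $z$ is at least $ck^{-1/2}$. Hence $(\Omega,\tau^{-2}g,z)$ converges to the Euclidean plane.

The functions $(\delta-r)/\tau$ converge to a concave $1$-Lipschitz function $\psi\le0$. From each point there is a ray along which $\psi$ decreases at unit rate. By our assumption, $\psi$ is harmonic on $\{\psi<0\}$. Being concave, it is locally affine there, with slope one.

The set $\{\psi=0\}$ is convex and has no interior. If it were not a full line, its complement would be connected. Then $\psi$ would be affine on the plane, which is impossible. So $-\psi$ is the distance to a line. The rescaled sets $\Omega_\tau$ therefore converge to a strip of width $2$, with some direction $\pm\mathbf e$.

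In particular, $\Omega_\tau$ contains geodesic segments leaving $z$ in directions $\pm\mathbf e+o(1)$. By the maximality of $z$ and the first variation formula, there are minimizing geodesics $\gamma_\pm$ from $z$ to $z_0$ making angles at most $\frac\pi2+o(1)$ with $\pm\mathbf e$. They stay in $\Omega_\tau$, so their initial directions are in fact $\pm\mathbf e+o(1)$.

The Jordan curve $\gamma_+\cup\gamma_-$ bounds a disc in $\Omega$. This disc lies in $\Omega_\tau$, because $\delta$ is superharmonic. It also contains one of the two sectors into which $\gamma_\pm$ cut $B(z,10\tau)$. In the limit, a half-disc of radius $10$ lies in a strip of width $2$, a contradiction.
\end{proof}

Fix such a $c_0$, depending on $\eta$. By \eqref{L1}, Lemma \ref{mass} and Lemma \ref{harnack}(b),(c), we have $u\le C_{\eta,R}\,k/L$ on $\{|x-x(z)|\le R\}$ for each fixed $R$. Lemma \ref{barrier} gives the same bound for $F_i$ on the cut $x=x(z)-C$. To the left of this cut $\delta<r-\tau<\pi/(2\sqrt{\lambda_i})$, so \eqref{tail} applies. In view of \eqref{tip}, we conclude that
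\begin{equation}\label{cap}
u\le C_\eta k/L\qquad\text{on }\{x\le\hat x_\eta\},
\end{equation}
where we may take $C_\eta\ge1$.

\subsection{Linear growth}

Put $x_1=\hat x_\eta$ and $x_2=x_1+\beta L$. Here $\beta>0$ is small and independent of $\eta$, so that $x_2+1\le x_0$. Let
\[
p(x)=\frac{(x-x_1)_++C_\eta k}L,\qquad N=\sup_\Omega\frac up,\qquad A(x)=\int u\sin y\,dy .
\]
Since $u$ is a subsolution,
\[
A''\ge-CL^{-2}A-\lambda_i\int(\rho-1)u\,dy .
\]
The Green function of $[x_1,x_2]$ is at most $\min(x-x_1,x'-x_1)$, and
\[
\min(x-x_1,x'-x_1)\,p(x')\le(x'-x_1)\,p(x).
\]
Using \eqref{cap}, the bound $u\le1$, \eqref{rho} and \eqref{moments}, we find for $x\le x_2$ that
\begin{align*}
\frac{A(x)}{p(x)}&\le\frac C\beta+CN\int_{x_1-1}^{x_2+1}(x'-x_1+2)(\varepsilon+L^{-2})\,dx'\\
&\le\frac C\beta+C(\eta+\beta^2)N .
\end{align*}
The local maximum principle with exponent $\frac13$ and H\"older's inequality give $u(x,y)\le C\int_{x-1}^{x+1}A$. For $x\ge x_2-1$ we have simply $u\le1\le Cp/\beta$. Hence
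\[
N\le C/\beta+C(\eta+\beta^2)N .
\]
For small $\beta$ and $\eta$ this gives $N\le C$, which proves the proposition.\qed

\appendix

\section{Convex domains whose gap is less than $3\pi^2/D^2$}

We prove Theorem \ref{sharp} and the optimality in Theorem \ref{thin}. Constants here are universal. All the examples have $1\le r\le2$ and $L-1\le D\le\sqrt{L^2+\pi^2}$. So it suffices to show that
\begin{equation}\label{example}
\Gamma\le3\pi^2L^{-2}-c\,\ok L^{-3}+CL^{-4}.
\end{equation}
We do this for $\ok\le c$ and for $C\le\ok\le cL$. The remaining values follow after decreasing $c$ in \eqref{example}, since $\ok$ is only an upper bound.

\subsection{Small curvature}

Choose a smooth convex function $j$ which vanishes for $x\ge\sqrt2$, and such that $j''$ is a probability density on $[1,\sqrt2]$. For small $\epsilon\ge0$, let
\[
f=1-\epsilon j(x)-\epsilon j(L-x),\qquad g=dx^2+f^2dy^2,\qquad\gamma(y)=\tfrac34(y-\tfrac\pi2)^2,
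\]
and let $\Omega=\{0<y<\pi,\ \epsilon\gamma(y)<x<L-\epsilon\gamma(y)\}$. Then $0\le\kappa\le C\epsilon$, and the long sides are geodesics. A geodesic tangent to the left side satisfies $d^2x/dy^2=\epsilon+O(\epsilon^2)\le\epsilon\gamma''$. So $\Omega$ is convex. Its corners can be rounded with an arbitrarily small change in the eigenvalues.

Pull $\Omega$ back to the rectangle $[0,L]\times[0,\pi]$ by a map which is the identity for $\xi\ge2$. The energy and the mass change by forms of size $O(\epsilon)$ on $H^1(\{\xi\le2\})$. On the rectangle, uniformly in $L$,
\[
\|u\|^2_{H^1(\{\xi\le2\})}\le C\int(|\nabla u|^2-u^2)\qquad\text{for }u\in H_0^1 .
\]
So the perturbation is uniformly form bounded relative to $-\Delta_0-1$. The low eigenvalues $i^2\pi^2/L^2$ of this operator have ratios bounded away from $1$. The error in first order perturbation theory is therefore $O(\epsilon^2\|u_i\|^2_{H^1(\{\xi\le2\})})=O(\epsilon^2L^{-3})$, where $u_i$ are the $L^2$-normalized eigenfunctions of the rectangle.

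At each end, the first order term is $\epsilon\int j\,(u_y^2+\lambda u^2-u_x^2)$ plus Hadamard's boundary term. For $i=1,2$ this gives
\[
\lambda_i=1+\frac{i^2\pi^2}{L^2}+\frac{4i^2\pi^2\epsilon}{L^3}\bigl(\Theta+O(\epsilon+L^{-2})\bigr),
\]
where
\[
\Theta=\int_0^\infty j\,(2x^2-1)\,dx+\frac2\pi\int_0^\pi\gamma\sin^2y\,dy .
\]
The first integral equals $\int j''(x^4/6-x^2/2)\,dx\le-\frac13$. The second term equals $\frac34(\frac{\pi^2}{12}-\frac12)<\frac14$. So $\Theta<0$, and \eqref{example} follows with $\epsilon$ a small multiple of $\ok$. In particular \eqref{AC} fails when $\epsilon L$ is large.

These domains have no conjugate points. Along a geodesic, $f\dot x$ is a normal Jacobi field. If it has no zero, Sturm's theorem applies. If it has a zero, Clairaut's relation gives $|\dot y|\ge1-C\epsilon$. The geodesic then has length at most $4$, while $\kappa\le C\epsilon$. Subtracting a tiny multiple of $(x-L/2)^2$ from $f$ makes $\kappa>0$. It preserves convexity, the absence of conjugate points and the failure of \eqref{AC}.

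\subsection{Large curvature}

In $[0,L]\times[-\frac\pi2,\frac\pi2]$, identify $(0,y)$ with $(0,-y)$ and $(L,y)$ with $(L,-y)$. The result is a flat disc with geodesic boundary and two cone points of angle $\pi$. For large $L$ its first two eigenfunctions are $\cos y$ and $\cos(\pi x/L)\cos y$, so its gap is $\pi^2/L^2$.

Near a cone point the metric is $|z|^{-1}|dz|^2$. Within distance $s$ of that point, replace $-\log|z|$ by a smaller smooth superharmonic function, using one fixed profile rescaled. We obtain a convex domain with $0\le\kappa\le Cs^{-2}$. Its Dirichlet integral is unchanged. Its area measure is $dx\,dy-\varpi$, where $0\le\varpi\le dx\,dy$. The measure $\varpi$ has mass $\frac\pi2\beta$ at each end, with $\beta$ a fixed multiple of $s^2$.

For fixed $L$, the gap tends to $\pi^2/L^2$ as $s\to0$. Letting $L\to\infty$ afterwards shows that Theorem \ref{thin} is optimal.

Now let $s$ be small and $s^2L$ large. Write $u=a(x)\cos y+w$, with $w$ orthogonal to $\cos y$ on each vertical segment. Then
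\[
\int|\nabla u|^2-\int u^2\,dA\ge\frac\pi2\int a'^2+\frac12\|w\|^2_{H^1}+\int u^2\,d\varpi .
\]
At the left end, the embedding $H^1\subset L^4$ gives
\[
\int(u-a(1))^2\,d\varpi\le Cs\Bigl(\int_0^1a'^2+\|w\|_{H^1}^2\Bigr)+Cs^6a(1)^2 .
\]
We insert this into $u^2\ge(1-\sqrt s)\,a(1)^2-s^{-1/2}(u-a(1))^2$. The form above then dominates $\frac\pi2$ times the Robin form of $a$ on $[1,L-1]$ with parameter $(1-C\sqrt s)\beta$, plus
\[
cs^{5/2}\Bigl(\int_{\xi\le1}a^2+\int w^2\Bigr).
\]
As $s^{5/2}\gg L^{-2}$, the min--max principle bounds $\lambda_i-1$ from below by the $i$th Robin eigenvalue, for $i=1,2$. Test functions $a\cos y$ with $a$ constant on each end segment bound it from above by the Robin eigenvalue with parameter $\beta$. Hence
\[
\lambda_i-1=\frac{i^2\pi^2}{L^2}\Bigl(1-\frac4{\beta L}\Bigl(1+O(\sqrt s)+O\Bigl(\frac1{\beta L}\Bigr)\Bigr)\Bigr).
\]
It follows that $\Gamma\le3\pi^2L^{-2}-cs^{-2}L^{-3}$. Taking $s^{-2}$ to be a small multiple of $\ok$ proves \eqref{example} for $C\le\ok\le cL$.\qed

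\end{document}
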